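\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\pt}{\partial_\tau}
\newcommand{\TT}{\mathbb{T}_\tau}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\diag}{\operatorname{diag}}

\title{Backward diffusion-wave problem at arbitrary observation times:\\ stability and optimal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
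\maketitle

\begin{abstract}
We study the recovery of both initial data of a diffusion-wave equation of order $\al\in(1,2)$ from $u(T_1)$ and $u(T_2)$. Zhang and Zhou analyzed this problem for the Laplacian and large $T_1$, and left time-dependent coefficients open. We allow such coefficients and all $0<T_1<T_2$. First, the problem is shown to be Fredholm of index zero, so that uniqueness alone implies existence and Lipschitz stability. For coefficients analytic in time, the pairs $(T_1,T_2)$ without uniqueness form a closed null set. Next, the error bounds of Zhang and Zhou for the fully discrete quasi-boundary value method are proved whenever uniqueness holds. Finally, we construct a fully discrete method that needs no condition on the times. For initial data of smoothness $q\in[0,2]$ and noise level $\delta$, it recovers the solution of minimal norm with error $O(h^q+\tau+\delta h^{-2})$. This gives the optimal rate in $\delta$ with the optimal order of the number of spatial unknowns.
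\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded convex polyhedron in $\mathbb{R}^d$, $d\le3$, and let $1<\al<2$. This paper concerns the diffusion-wave equation
\begin{equation}\label{eqn:fde}
\begin{aligned}
\partial_t^\al u-\nabla\cdot(\kappa(t)\nabla u)&=0&&\text{in }\Omega\times(0,T],\\
u&=0&&\text{on }\partial\Omega\times(0,T],\\
u(0)=a,\quad \partial_tu(0)&=b&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\partial_t^\al$ is the Caputo derivative and the space variable is suppressed. The matrix field $\kappa(t)$ is real, symmetric and uniformly positive definite, and we assume $\kappa\in C^8([0,T];W^{1,\infty}(\Omega)^{d\times d})$. Such equations describe waves in viscoelastic media \cite{Mainardi}. Our subject is the backward problem \textbf{(IP)}: for $0<T_1<T_2\le T$, find $x=(a,b)$ from $g=(u(T_1),u(T_2))$. In practice one only knows data $g^\delta$ with $\|g^\delta-g\|_{L^2(\Omega)}\le\delta$.

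The closest earlier work is that of Zhang and Zhou \cite{ZZ}. They take $\kappa=I$ and assume $T_1\ge M(\lambda_1)$, where $M(\lambda_1)$ is a sufficiently large constant depending on the first Dirichlet eigenvalue. Under this assumption they prove two-sided Lipschitz stability. They then discretize a quasi-boundary value regularization with parameter $\gamma$, using linear finite elements of size $h$ and backward Euler convolution quadrature with step $\tau$. For $a,b\in\dot H^q$, $0\le q\le2$, their main theorem bounds the $L^2$ error in $(a,b)$ by
\begin{equation}\label{eqn:old}
c\big(\gamma^{q/2}+\tau+(h^2+\delta)\gamma^{-1}\big).
\end{equation}
Time-dependent coefficients are posed as an open problem at the end of their paper.

Other work on $1<\al<2$ also uses eigenfunction expansions for a time-independent operator. One initial value is recovered in \cite{WeiZhang,CLZ}, and \cite{Wen} obtains uniqueness from two close observation times. Floridia and Yamamoto \cite{FY} use the data $(u(T),\partial_tu(T))$ and find a countable set of times at which uniqueness fails. More is known for $0<\al<1$, starting with \cite{SY}. Nonsymmetric operators are treated by perturbation in \cite{FLY}. Time-dependent coefficients are treated in \cite{ZZt}, for small $T$, or for large $T$ when $\partial_t\kappa$ decays. The fully discrete estimates in \cite{ZZt}, and those in \cite{WYZ} for semilinear equations, contain the term $h^2\gamma^{-1}$ of \eqref{eqn:old} as well as logarithmic factors. The perturbation argument of \cite{ZZt} uses the integrability of $t^{-\al}$ at $t=0$, which fails for $\al>1$.

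In the first part of this paper we settle the question of stability. For every $\kappa$ and every pair of times, the map $x\mapsto g$ is Fredholm of index zero from $L^2$ to $\dot H^2$ (Theorem \ref{thm:stab}). Call the pair \emph{regular} if this map is injective, and \emph{exceptional} otherwise. Then (IP) is well posed exactly at the regular pairs. Theorem \ref{thm:exc} shows that almost every pair is regular if $\kappa$ is analytic in time. For general $\kappa$, the same holds for $\mu\kappa$ and all but countably many $\mu>0$. If $\kappa$ does not depend on time, we show that exceptional pairs exist for every ratio $T_2/T_1$, and we identify the least threshold $M(\lambda_1)$ beyond which all pairs are regular.

The second part contains our main results, on numerical approximation. In Theorem \ref{thm:qbv} we prove \eqref{eqn:old}, and the companion bound of \cite{ZZ} for $u(t_n)$, for time-dependent $\kappa$, every regular pair and small $\gamma,h,\tau$. Thus the large-time assumption is replaced by uniqueness, which is necessary. For $a,b\in L^2$ we obtain convergence to $b$ in $L^2$, where \cite{ZZ} has convergence in $H^{-s}$, $s>0$. In Theorem \ref{thm:main} we remove both the condition on the times and the term $h^2\gamma^{-1}$. For \emph{every} pair $T_1<T_2$, a new scheme produces $\hat x_h$ with
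\begin{equation}\label{eqn:new}
\|\hat x_h-x^\dagger\|_{L^2(\Omega)}\le c\big(h^q+\tau+\delta h^{-2}\big).
\end{equation}
Here $x^\dagger$ is the solution of (IP) of minimal norm, which equals $x$ at regular pairs. The choice $h\sim\delta^{1/(q+2)}$, $\tau\sim h^q$ gives the rate $\delta^{q/(q+2)}$ with $O(\delta^{-d/(q+2)})$ spatial unknowns. Both orders are optimal (Proposition \ref{prop:lower}). To reach this rate, \eqref{eqn:old} requires $\delta^{-d/2}$ unknowns, so \eqref{eqn:new} is an improvement even for the Laplacian at large times.

The proofs rest on reading the equation at $t=T_1,T_2$ as an equation of the second kind for $x$. To justify this we expand the solution about $t=0$ until the remainder is smooth. The expansion applies to the continuous and time-discrete problems simultaneously, and loses no logarithm.

Section \ref{sec:prelim} treats the direct problem, and Section \ref{sec:stab} the stability of (IP). Spatial discretization is analyzed in Section \ref{sec:space}, and the two reconstruction schemes in Section \ref{sec:fully}. Constants $c$ may depend on $\al,\Omega,\kappa,T,T_1,T_2$ and on the mesh family, but never on $\delta,\gamma,h,\tau,t$ or the initial data.

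\section{Preliminaries}\label{sec:prelim}
Write $A(t)v=-\nabla\cdot(\kappa(t)\nabla v)$, and let $\|\cdot\|$ be the $L^2(\Omega)$ norm. Since $\Omega$ is convex, $A(t)$ is an isomorphism from $H^2\cap H_0^1$ onto $L^2$ \cite[Theorem 3.2.1.2]{Grisvard}; by continuity this is uniform in $t$. Let $(\lambda_j,\varphi_j)$ be the orthonormal eigenpairs of $A(0)$, and let $\dot H^s$ be the space with norm $\|v\|_s=\|A(0)^{s/2}v\|$. The same symbols are used for pairs of functions. The derivatives $A^{(k)}(t):\dot H^2\to\dot H^0$, $0\le k\le8$, are bounded and symmetric, so they extend to bounded maps $\dot H^0\to\dot H^{-2}$.

All functions of time are extended by zero to $t\le0$. For $\tau=0$, let $\TT=(0,T]$, and let $\pt^\beta$ be the Riemann--Liouville operator with Laplace symbol $z^\beta$, acting on distributions. For $\tau>0$, let $\TT$ consist of the points $t_n=n\tau$ in $(0,T]$, and let
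\[
\pt^\beta v(t)=\tau^{-\beta}\sum_{j\ge0}b_jv(t-j\tau),\qquad \sum_{j\ge0}b_j\xi^j=(1-\xi)^\beta .
\]
This operator has symbol $z_\tau^\beta$, where $z_\tau=(1-e^{-\tau z})/\tau$. The space $L^2_\tau$ is the usual $L^2$ space in time if $\tau=0$, and has norm $(\tau\sum_n\|v(t_n)\|^2)^{1/2}$ if $\tau>0$. Problem \eqref{eqn:fde} and its backward Euler discretization both read
\begin{equation}\label{eqn:tau}
\pt^\al(u_\tau-a-tb)+A(t)u_\tau=0 .
\end{equation}

We shall apply our estimates to several operator families, so we work with complex Hilbert spaces $D\subset X$ under the following assumption.
\begin{itemize}
\item[(H)] The norm of $A$ in $C^8([0,T];\mathcal L(D,X))$ is at most $C_0$. There is $\vartheta\in(\al\pi/2,\pi)$ such that, for all $t$ and all $\zeta\ne0$ with $|\arg\zeta|\le\vartheta$, the map $\zeta+A(t):D\to X$ is bijective and
$|\zeta|\|v\|_X+\|v\|_D\le C_0\|(\zeta+A(t))v\|_X$.
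\end{itemize}
In this section constants depend only on $\al,T,C_0,\vartheta$, and not on the norm of the embedding $D\subset X$. Our elliptic operator satisfies (H) for $(D,X)=(\dot H^2,\dot H^0)$ by the spectral theorem, and for $(\dot H^0,\dot H^{-2})$ by duality.

Fix $\theta\in(\pi/2,\vartheta/\al)$. A holomorphic function $K$ with values in a Hilbert space $Y$ has \emph{order} $\nu\in\mathbb R$ if $\|K^{(i)}(z)\|_Y\le c_i|z|^{-\nu-i}$ for all $i\ge0$ and $|\arg z|\le\theta$. Let $S^\nu(Y)$ consist of the finite sums $K=\sum_{i\ge0}\tau^iK_{(i)}$ with $K_{(i)}$ of order $\nu-i$. We let $[K]_0$ be the distribution supported in $[0,\infty)$ with Laplace transform $K_{(0)}$. For $\tau>0$ we define $[K]_\tau$ by
\[
\tau\sum_{n\ge1}[K]_\tau(t_n)\xi^{n-1}=K\Big(\frac{1-\xi}{\tau}\Big).
\]
For all $\tau\ge0$ we have $[z^{-1}]_\tau=1$ and $[z^{-2}]_\tau=t$ on $\TT$, and
\begin{equation}\label{eqn:rules}
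\pt^\beta[K]_\tau=[z^\beta K]_\tau,\qquad t[K]_\tau=[\DD K]_\tau,\qquad \DD K:=-K'+\tau(zK)'.
\end{equation}
For $\tau>0$ the second rule follows by applying $\tau\partial_\xi\xi$ to the definition. Note that $\DD$ maps $S^\nu(Y)$ into $S^{\nu+1}(Y)$. The next lemma is a form of Lubich's estimate for convolution weights \cite{Lubich}; a proof is given in the appendix.

\begin{lemma}\label{lem:symbol}
If $K\in S^\nu(Y)$ and $t\in\TT$, then $\|[K]_\tau(t)\|_Y\le ct^{\nu-1}$ and $\|[K]_\tau(t)-[K]_0(t)\|_Y\le c\tau t^{\nu-2}$. Here $c$ depends on $\nu$, $\theta$ and finitely many of the bounds for $K$.
\end{lemma}

Taking $K=z^{-\beta}$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:embed}
\|\pt^{-\beta}v(t)\|_Y\le ct^{\beta-1/2}\|v\|_{L^2_\tau(0,t;Y)},\qquad\beta>\tfrac12 .
\end{equation}
We also need maximal regularity for $L_\tau=\pt^\al+A(t)$. The proof uses the familiar device of freezing coefficients; compare \cite{Zacher,JLZ}.

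\begin{lemma}\label{lem:maxreg}
Assume (H). Let $k\in\{0,1,2,3\}$ and $\pt^kf\in L^2_\tau(0,T;X)$. Then $L_\tau w=f$ has a unique solution $w\in L^2_\tau(0,T;D)$, and for $t\in\TT$
\[
\|\pt^{k+\al}w\|_{L^2_\tau(0,t;X)}+\|\pt^kw\|_{L^2_\tau(0,t;D)}\le c\|\pt^kf\|_{L^2_\tau(0,t;X)}.
\]
\end{lemma}
\begin{proof}
Since $\operatorname{Re}z_\tau>0$ when $\operatorname{Re}z>0$, (H) and Plancherel's theorem show that $R_s=(\pt^\al+A(s))^{-1}$, for fixed $s$, is a causal bounded map $L^2_\tau(X)\to L^2_\tau(D)$. Let $\chi_i$ be the indicator of $(s_{i-1},s_i]$, where $s_i=iT/m$. For $w=\sum_iR_{s_i}\chi_i\phi$ we have
\[
L_\tau w=\phi+Q\phi,\qquad Q=\sum_{i=1}^m(A-A(s_i))R_{s_i}\chi_i .
\]
The operator $Q$ is bounded and causal on $L^2_\tau(X)$, hence block triangular. Its diagonal blocks satisfy $\|\chi_iQ\chi_i\|\le c/m\le\frac12$ for a fixed large $m$. Therefore $I+Q$ has a bounded causal inverse, which gives existence and the estimate for $k=0$. If $L_\tau w=0$ and $w$ vanishes up to $s_{i-1}$, then $w=R_{s_i}(A(s_i)-A)w$ yields $\|\chi_iw\|\le\frac12\|\chi_iw\|$ in $L^2_\tau(D)$. Uniqueness follows by induction on $i$.

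For $k\ge1$, backward differences with step $\eta$ satisfy
\[
L_\tau\partial_\eta^kw=\partial_\eta^kf-\sum_{j=1}^k\binom kj(\partial_\eta^jA)(t)\,(\partial_\eta^{k-j}w)(t-j\eta).
\]
Take $\eta=\tau$ if $\tau>0$, and let $\eta\to0$ if $\tau=0$. The estimate follows by induction on $k$, since by \eqref{eqn:embed} the lower derivatives of $f$ are controlled by $\pt^kf$.
\end{proof}

\begin{theorem}\label{thm:direct}
Assume (H) and let $x=(a,b)\in X\times X$. For each $\tau\ge0$, problem \eqref{eqn:tau} has a solution such that, for $t\in\TT$ and $\beta\in\{0,1,\al\}$,
\begin{align}
\|u_\tau(t)\|_X+t^{\al+\beta}\|\pt^\beta u_\tau(t)\|_D&\le c\|x\|_X,\label{eqn:reg}\\
\|(u_\tau-u_0)(t)\|_X+t^\al\|(u_\tau-u_0)(t)\|_D&\le c\tau t^{-1}\|x\|_X,\label{eqn:time}\\
\|u_\tau(t)-a-tb\|_X&\le ct^\al\|x\|_D\qquad\text{if }x\in D\times D.\label{eqn:smooth}
\end{align}
For $\tau>0$ the solution is unique, so $u_0$ is determined by \eqref{eqn:time}.
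\end{theorem}
\begin{proof}
For $\tau>0$, uniqueness holds because each step inverts $\tau^{-\al}+A(t_n)$. By linearity it suffices to solve $L_\tau u_\tau=[z^{\al-p}v]_\tau$ with $p\in\{1,2\}$ and $\|v\|_X=1$.

\emph{Step 1: expansion.} For $1\le r\le5$ write $A(t)=\sum_{l<r}t^lA_l+t^r\tilde A_r(t)$. By Taylor's formula, $\tilde A_r$ is bounded in $C^3([0,T];\mathcal L(D,X))$. Define
\[
K_0=z^{\al-p}(z^\al+A_0)^{-1}v,\qquad K_j=-(z^\al+A_0)^{-1}\sum_{l=1}^jA_l\DD^lK_{j-l},\quad 1\le j\le4 .
\]
By (H), Cauchy's estimates and induction, $K_j\in S^{p+j}(X)\cap S^{p+j-\al}(D)$. Use \eqref{eqn:rules}, expanding $A$ with $r=5-j$ when it acts on $[K_j]_\tau$. The recursion cancels all the polynomial terms, leaving
\[
L_\tau\sum_{j=0}^4[K_j]_\tau=[z^{\al-p}v]_\tau-f_\tau,\qquad f_\tau=-\sum_{j=0}^4\tilde A_{5-j}(t)[G_j]_\tau,\qquad G_j=\DD^{5-j}K_j .
\]
So $u_\tau=\sum_j[K_j]_\tau+w_\tau$ is a solution, where $L_\tau w_\tau=f_\tau$. By Lemma \ref{lem:symbol}, each $[K_j]_\tau$ satisfies the bounds \eqref{eqn:reg} and \eqref{eqn:time}.

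\emph{Step 2: bounds for the remainder.} We have $G_j\in S^{p+5-\al}(D)$ with $p+5-\al>4$. Lemma \ref{lem:symbol} and the Leibniz rule give $\|\pt^3f_\tau(t)\|_X\le c$, and $f_0$ is $C^3$ across $t=0$. Lemma \ref{lem:maxreg} with $k=3$ and \eqref{eqn:embed} now give $\|w_\tau(t)\|_X+\|\pt^\beta w_\tau(t)\|_D\le c$. This proves \eqref{eqn:reg}.

\emph{Step 3: error of the remainder.} On the grid,
\[
L_\tau(w_\tau-w_0)=f_\tau-f_0+\rho,\qquad \rho=(\partial_0^\al-\pt^\al)w_0 .
\]
By Lemma \ref{lem:symbol} and Taylor's formula, both $[G_j]_\tau-[G_j]_0$ and
\[
\pt([G_j]_\tau-[G_j]_0)=([zG_j]_\tau-[zG_j]_0)+(\partial_0-\pt)[G_j]_0
\]
are $O(\tau)$ in $D$, uniformly in time. Hence $\|\pt(f_\tau-f_0)\|_X\le c\tau$. Next, $|z^\al-z_\tau^\al|\le c\tau|z|^{\al+1}$ for $\operatorname{Re}z>0$. Indeed, this follows from Taylor's formula if $\tau|z|\le1$, and from $|z_\tau|\le|z|$ otherwise. By Jensen's inequality, Plancherel's theorem and Lemma \ref{lem:maxreg},
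\[
\|\pt\rho\|_{L^2_\tau(0,T;X)}\le\|\rho'\|_{L^2(0,T;X)}\le c\tau\|\partial_0^{\al+2}w_0\|_{L^2(0,T;X)}\le c\tau .
\]
Lemma \ref{lem:maxreg} with $k=1$ and \eqref{eqn:embed} show that $w_\tau-w_0$ is $O(\tau)$ in both $X$ and $D$. This proves \eqref{eqn:time}.

Finally, let $x\in D\times D$ and $\tau>0$. Then $L_\tau(u_\tau-a-tb)=-A(t)(a+tb)$, so \eqref{eqn:smooth} follows from Lemma \ref{lem:maxreg} with $k=0$ and \eqref{eqn:embed} with $\beta=\al$. The case $\tau=0$ follows by passing to the limit.
\end{proof}

For $a,b\in L^2$, the solution of \eqref{eqn:fde} is $u=u_0$. By Lemma \ref{lem:maxreg} for the pair $(\dot H^0,\dot H^{-2})$, it is the only solution of \eqref{eqn:tau} in $L^2(0,T;L^2)$. It satisfies Theorem \ref{thm:direct} for both pairs of spaces, because in both it is the limit of the same functions $u_\tau$.

\section{Stability of the backward problem}\label{sec:stab}
\subsection{Reduction to an equation of the second kind}
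Set
\[
\GG x=(u(T_1),u(T_2)),\qquad \KK x=(\partial_0^\al u(T_1),\partial_0^\al u(T_2)),\qquad \bA=\diag(A(T_1),A(T_2)).
\]
Evaluating \eqref{eqn:tau} at $T_1$ and $T_2$ gives
\begin{equation}\label{eqn:second}
\MM:=\bA\GG=B-\KK,\qquad
B=\frac1{\Gamma(2-\al)}\begin{bmatrix}(1-\al)T_1^{-\al}&T_1^{1-\al}\\(1-\al)T_2^{-\al}&T_2^{1-\al}\end{bmatrix}.
\end{equation}
The scalar matrix $B$ is invertible, since
$\det B=-(\al-1)(T_2-T_1)(T_1T_2)^{-\al}\Gamma(2-\al)^{-2}<0$. Moreover, \eqref{eqn:reg} gives
\begin{equation}\label{eqn:K}
\|\GG x\|_{s+2}+\|\KK x\|_{s+2}\le c\|x\|_s,\qquad s\in\{-2,0\}.
\end{equation}
Let $x^\dagger$ denote the $L^2$-orthogonal projection of $x$ onto $(\ker\GG)^\perp$.

\begin{theorem}\label{thm:stab}
For all $0<T_1<T_2\le T$, the operator $\GG:\dot H^0\to\dot H^2$ is Fredholm of index zero, and
\[
c^{-1}\|\GG x\|_2\le\|x^\dagger\|\le c\|\GG x\|_2 .
\]
At a regular pair, (IP) has a unique solution for every $g\in\dot H^2$, and $c^{-1}\|g\|_2\le\|x\|\le c\|g\|_2$. At an exceptional pair, uniqueness fails, and existence fails for some $g\in\dot H^2$.
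\end{theorem}
\begin{proof}
By \eqref{eqn:K}, $\KK$ is compact on $\dot H^0$. Hence $\MM=B-\KK$ is Fredholm of index zero, and in particular has closed range. Since $\bA:\dot H^2\to\dot H^0$ is an isomorphism, all the claims follow.
\end{proof}

\subsection{The exceptional pairs}
Let $\EE(\kappa)$ be the set of exceptional pairs. By \eqref{eqn:reg}, $\GG$ depends continuously on $(T_1,T_2)$ in operator norm, so $\EE(\kappa)$ is closed in the triangle $0<T_1<T_2\le T$. With the Mittag-Leffler function $E_{\al,\beta}(z)=\sum_{k\ge0}z^k/\Gamma(\al k+\beta)$, put
\[
G(\eta)=\begin{bmatrix}E_{\al,1}(-\eta T_1^\al)&T_1E_{\al,2}(-\eta T_1^\al)\\E_{\al,1}(-\eta T_2^\al)&T_2E_{\al,2}(-\eta T_2^\al)\end{bmatrix},\qquad y(t)=tE_{\al,2}(-t^\al),\qquad W=y'^2-yy''.
\]
Then $y'(t)=E_{\al,1}(-t^\al)$ and $W(t)=E_{\al,1}(-t^\al)^2+t^\al E_{\al,2}(-t^\al)E_{\al,\al}(-t^\al)$. By \cite[Lemma 1 and (2.2)]{FY}, $W(0)=1$, $W$ has finitely many positive zeros, and $W(t)<0$ for large $t$. Let $t_*=\sup\{t:W(t)>0\}$. Part (iii) below adapts the analysis of \cite{FY} to two observation times.

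\begin{theorem}\label{thm:exc}
Let $0<T_1<T_2\le T$.
\begin{itemize}
\item[(i)] For each $\mu_0>0$, only finitely many $\mu\ge\mu_0$ satisfy $(T_1,T_2)\in\EE(\mu\kappa)$. The set $\EE(\mu\kappa)$ has measure zero for all but countably many $\mu>0$.
\item[(ii)] Let $\kappa:[0,T]\to W^{1,\infty}(\Omega)^{d\times d}$ be real analytic. For each $s_0>0$, only finitely many $s\in[s_0,1]$ satisfy $(sT_1,sT_2)\in\EE(\kappa)$. The set $\EE(\kappa)$ has measure zero.
\item[(iii)] Let $\kappa$ be independent of $t$. Then $(T_1,T_2)$ is exceptional if and only if $\det G(\lambda_j)=0$ for some $j$, and $(sT_1,sT_2)$ is exceptional for a sequence $s\to0$. Every pair with $T_1\ge t_*\lambda_1^{-1/\al}$ is regular. If $T>t_*\lambda_1^{-1/\al}$, no smaller threshold has this property.
\end{itemize}
\end{theorem}
\begin{proof}
We use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}: if a holomorphic family of operators of the form identity plus compact, on a connected open set, is invertible at one point, then the points where it is not invertible do not accumulate in that set.

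(i) Let $V=\{\mu\ne0:|\arg\mu|<\epsilon\}$ with $0<2\epsilon<\pi-\al\pi/2$. The family $\mu A(t)$ satisfies (H) uniformly in $\mu\in V$, with $X=L^2$ and $\|v\|_D=|\mu|\|v\|_2$. Let $\GG_\mu$ and $\KK_\mu$ be the corresponding operators. The time-stepping solution is a finite combination of products of resolvents, so it is holomorphic in $\mu$. By \eqref{eqn:time} with $\tau=T_i/n$, $n\to\infty$, so is $\GG_\mu$. Furthermore,
\begin{equation}\label{eqn:mu}
\mu\bA\GG_\mu=B-\KK_\mu,\qquad \|\KK_\mu x\|_2\le c|\mu|^{-1}\|x\| .
\end{equation}
Thus $B-\KK_\mu$ is invertible for all large $|\mu|$, and the first claim follows.

Suppose that infinitely many $\mu\ge1/n$ had $|\EE(\mu\kappa)|\ge1/n$. Since the triangle has finite measure, some pair would lie in infinitely many of these sets, contradicting the first claim. Taking the union over $n$ proves the second claim.

(ii) Extend $A$ holomorphically to a neighborhood of $[0,T]$, and let $U$ be a thin convex complex neighborhood of $[0,1]$. For $s\in U$, the operator $A(st)$ is close to some $A(s't)$ with $s'\in[0,1]$. By a Neumann series it is invertible, and $t\mapsto\mu A(st)$ satisfies (H) uniformly in $(\mu,s)\in V\times U$, with the norms used in (i). As in (i), the observation operator $\GG_{\mu,s}$ at the times $T_1,T_2$ is holomorphic, and $\mu\diag(A(sT_1),A(sT_2))\GG_{\mu,s}$ equals $B$ plus a compact operator.

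For real $s\in(0,1]$, the function $u(st)$ solves the problem with $\mu=s^\al$ and data $(a,sb)$. Hence $(sT_1,sT_2)$ is regular exactly when $\GG_{s^\al,s}$ is injective. It therefore suffices to find one point of the convex open set $\{s\in U\setminus\{0\}:|\arg s|<\epsilon/\al\}$ at which $\GG_{s^\al,s}$ is injective. We look for it off the real axis.

Put $\|v\|_{(\mu)}=\|v\|+|\mu|\|v\|_2$. By \eqref{eqn:reg}, $\|\GG_{\mu,s}x\|_{(\mu)}\le c\|x\|$ on $V\times U$. The Schwarz lemma in $s$ then gives, for small $|s|$ and uniformly in $\mu$,
\begin{equation}\label{eqn:schwarz}
\|(\GG_{\mu,s}-\GG_{\mu,0})x\|_{(\mu)}\le c|s|\|x\| .
\end{equation}
The operator $\GG_{\mu,0}$ acts on the $j$th Fourier coefficients by the matrix $G(\mu\lambda_j)$. The function $G$ is entire, $\det G(0)=T_2-T_1>0$, and $\eta G(\eta)\to B$ as $\eta\to\infty$ in $V$, by the scalar case of \eqref{eqn:mu}. So $\det G$ has finitely many zeros in $V$. Choose a ray $\arg\eta=\phi$ in $V$ that avoids them. On this ray $|G(\eta)^{-1}|\le c(1+|\eta|)$, and therefore
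\[
\|x\|\le c\|\GG_{\mu,0}x\|_{(\mu)}\qquad\text{whenever }\arg\mu=\phi .
\]
Together with \eqref{eqn:schwarz}, this shows that $\GG_{s^\al,s}$ is injective for $\arg s=\phi/\al$ and small $|s|$. This proves the first claim. The second follows from Fubini's theorem in polar coordinates.

(iii) Now $\GG$ acts by the matrices $G(\lambda_j)$, which gives the criterion. Since $\det G(0)>0$ and $\eta^2\det G(\eta)\to\det B<0$, there is $\eta_0>0$ with $\det G(\eta_0)=0$. By the scaling in (ii), the pair $(sT_1,sT_2)$ is exceptional for $s=(\eta_0/\lambda_j)^{1/\al}$ and all large $j$.

With $r_i=\lambda^{1/\al}T_i$ we have
\[
\lambda^{1/\al}\det G(\lambda)=y'(r_1)y(r_2)-y'(r_2)y(r_1).
\]
If $y(t)\sim C(t-t_0)^k$ at a zero $t_0>0$, then $W(t)\sim kC^2(t-t_0)^{2k-2}$ is positive just to the right of $t_0$. So $y$ has no zero in $[t_*,\infty)$. Since $(y'/y)'=-W/y^2$, the function $y'/y$ is strictly increasing there, and the determinant is nonzero for $t_*\le r_1<r_2$. Moreover, $y'/y$ has a strict local minimum at $t_*$. It therefore takes equal values at points $r_1<t_*<r_2$ arbitrarily close to $t_*$. With $\lambda=\lambda_1$, these points give exceptional pairs.
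\end{proof}

\section{Spatial discretization and error analysis}\label{sec:space}
Let $\mathcal T_h$, $0<h\le1$, be shape regular and quasi-uniform simplicial meshes of $\Omega$. Let $X_h\subset H_0^1$ be the space of continuous piecewise linear functions, and $P_h$ the $L^2$ projection onto it. We use the standard approximation and inverse estimates \cite{Thomee}, in particular
\[
\|v-P_hv\|\le ch^q\|v\|_q\quad(0\le q\le2),\qquad \|\nabla(v-P_hv)\|\le ch\|v\|_2 .
\]
Define $A_h(t)$ on $X_h$ by $(A_h(t)\chi,\rho)=(\kappa(t)\nabla\chi,\nabla\rho)$. Let $\dot H^s_h$ be $X_h$ with the norm $\|\chi\|_{s,h}=\|A_h(0)^{s/2}\chi\|$, and put $C_h(t)=P_hA(t)-A_h(t)P_h$. An estimate like the first one below appears in \cite{JLZ}.

\begin{lemma}\label{lem:fem}
For $0\le k\le8$, $s,t\in[0,T]$ and $0\le q\le2$,
\[
\|A_h^{(k)}(t)\chi\|\le c\|A_h(s)\chi\|,\qquad \|C_h^{(k)}(t)v\|_{-2,h}\le ch^2\|v\|_2,\qquad \|P_hv\|_{q,h}\le c\|v\|_q .
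\]
\end{lemma}
\begin{proof}
The function $\chi\in X_h$ is the Ritz projection, at time $s$, of $\phi=A(s)^{-1}A_h(s)\chi$. Hence $\|\phi\|_2+h^{-1}\|\nabla(\phi-\chi)\|\le c\|A_h(s)\chi\|$. For $\rho\in H_0^1$ we obtain
\begin{align*}
|(\kappa^{(k)}(t)\nabla\chi,\nabla\rho)|&\le|(\kappa^{(k)}(t)\nabla(\chi-\phi),\nabla\rho)|+|(A^{(k)}(t)\phi,\rho)|\\
&\le c\|A_h(s)\chi\|\,(h\|\nabla\rho\|+\|\rho\|).
\end{align*}
Taking $\rho\in X_h$ and using the inverse inequality gives the first estimate. Taking $s=0$ and $\rho=v-P_hv$ gives the second, because $(C_h^{(k)}(t)v,\chi)=(\kappa^{(k)}(t)\nabla\rho,\nabla\chi)$. Finally, $\|C_h(0)v\|\le ch^{-2}\|C_h(0)v\|_{-2,h}\le c\|v\|_2$. This gives the third estimate for $q=2$, and the general case follows by interpolation.
\end{proof}

By this lemma and duality, $A_h$ satisfies (H) for $(\dot H_h^2,\dot H_h^0)$ and for $(\dot H_h^0,\dot H_h^{-2})$, uniformly in $h$. From now on $0<\tau\le T_1$. For $v_h=(a_h,b_h)\in X_h\times X_h$, let $\FF_h^nv_h=U(t_n)$, where $U$ solves the fully discrete direct problem
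\begin{equation}\label{eqn:fully}
\pt^\al(U-a_h-tb_h)+A_h(t)U=0\quad\text{on }\TT .
\end{equation}
Theorem \ref{thm:direct} gives
\begin{equation}\label{eqn:F}
\|\FF_h^nv_h\|\le c\min\big(\|v_h\|,\;t_n^{-\al}\|v_h\|_{-2,h}\big).
\end{equation}

\begin{lemma}\label{lem:err}
Let $e(t_n)=\FF_h^nP_hx-P_hu_\tau(t_n)$. For $\beta\in\{0,\al\}$ and $0\le q\le2$,
\begin{align}
\|\pt^\beta e(t_n)\|&\le ch^2t_n^{-\al-\beta}\|x\|,\label{eqn:e}\\
\|\FF_h^nP_hx-u(t_n)\|&\le c\min\big((h^2t_n^{-\al}+\tau t_n^{-1})\|x\|,\;(h^q+t_n^{\al q/2})\|x\|_q\big).\label{eqn:fwd}
\end{align}
\end{lemma}
\begin{proof}
We have $\pt^\al e+A_he=C_hu_\tau$. Thus $(u_\tau,h^{-2}e)$ solves \eqref{eqn:tau} with initial data $(a,0)$ and $(b,0)$ for the operator
\[
\begin{bmatrix}A(t)&0\\-h^{-2}C_h(t)&A_h(t)\end{bmatrix},\qquad D=\dot H^2\times\dot H_h^0,\qquad X=\dot H^0\times\dot H_h^{-2}.
\]
By Lemma \ref{lem:fem} its entries are bounded in $C^8$, uniformly in $h$. It is triangular and both diagonal entries satisfy (H), so it satisfies (H) uniformly in $h$. Now \eqref{eqn:e} follows from \eqref{eqn:reg}.

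The first bound in \eqref{eqn:fwd} follows from \eqref{eqn:e}, \eqref{eqn:time} and $\|(I-P_h)u_\tau(t_n)\|\le ch^2t_n^{-\al}\|x\|$. For the second, interpolate between \eqref{eqn:reg} and \eqref{eqn:smooth}. This shows that $u(t_n)$ and $\FF_h^nP_hx$ lie within $ct_n^{\al q/2}\|x\|_q$ of $a+t_nb$ and $P_h(a+t_nb)$, respectively. The last two functions differ by at most $ch^q\|x\|_q$.
\end{proof}

We now discretize \eqref{eqn:second}. Let $N_i=\lfloor T_i/\tau\rfloor$, so that $t_{N_i}\ge T_i/2$; the times $T_i$ need not be grid points. Let $\bA_\tau$, $\bA_h$ and $\mathbf C_h$ be the diagonal matrices formed by the values of $A$, $A_h$ and $C_h$ at $t_{N_1},t_{N_2}$. Put
\[
\GG_h=(\FF_h^{N_1},\FF_h^{N_2}),\qquad \MM_h=\bA_h\GG_h=B_\tau-\KK_h .
\]
Here, by \eqref{eqn:fully}, the $i$th row of $B_\tau$ is $([z^{\al-1}]_\tau,[z^{\al-2}]_\tau)(t_{N_i})$, and $\KK_hv_h=(\pt^\al U(t_{N_i}))_{i=1,2}$. Lemma \ref{lem:symbol} and \eqref{eqn:reg} give
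\begin{equation}\label{eqn:Kh}
|B_\tau-B|\le c\tau,\qquad \|\KK_hv_h\|_{s+2,h}\le c\|v_h\|_{s,h},\quad s\in\{-2,0\}.
\end{equation}
The key point is that $\MM_h$ approximates $\MM$ in operator norm.

\begin{lemma}\label{lem:M}
Let $\tM=\MM_hP_h+B(I-P_h)$. In the operator norm on $\dot H^0$,
\[
\|\MM_hP_h-P_h\MM\|+\|\tM-\MM\|\le c(h^2+\tau).
\]
\end{lemma}
\begin{proof}
Let $\MM_\tau x=\bA_\tau(u_\tau(t_{N_1}),u_\tau(t_{N_2}))$. By \eqref{eqn:time}, and \eqref{eqn:reg} with $\beta\in\{0,1\}$, we have $\|\MM_\tau-\MM\|\le c\tau$. Subtracting the projection of \eqref{eqn:tau} from \eqref{eqn:fully} gives
\[
\MM_hP_hx-P_h\MM_\tau x=-(\pt^\al e(t_{N_i}))_{i=1,2},
\]
which has norm at most $ch^2\|x\|$ by \eqref{eqn:e}. This bounds the first term. For the second, $\tM-\MM=(\MM_hP_h-P_h\MM)+(I-P_h)\KK$, and $\|(I-P_h)\KK\|\le ch^2$ by \eqref{eqn:K}.
\end{proof}

\section{Fully discrete schemes and error analysis}\label{sec:fully}
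\subsection{The quasi-boundary value scheme at regular pairs}
With $\II=\diag(-I,I)$, the scheme of \cite{ZZ} determines $x_h^\delta\in X_h\times X_h$ and $U_n^\delta$ by
\begin{equation}\label{eqn:qbv}
(\gamma\II+\GG_h)x_h^\delta=P_hg^\delta,\qquad U_n^\delta=\FF_h^nx_h^\delta .
\end{equation}
Write $\gamma_n=\max(\gamma,t_n^\al)$.

\begin{lemma}\label{lem:R}
Let $(T_1,T_2)$ be regular. There is $\epsilon_0\in(0,1]$ such that, for $0<\gamma,h,\tau\le\epsilon_0$, the operator $\RR=(\gamma\bA_h\II+\MM_h)^{-1}$ exists and
\[
\|\RR v\|\le c\gamma^{s/2}\|v\|_{s,h},\qquad \|\FF_h^n\RR v\|\le c\gamma_n^{s/2}\|v\|_{s,h},\qquad -2\le s\le0 .
\]
\end{lemma}
\begin{proof}
Since $\MM$ is invertible, Lemma \ref{lem:M} gives $\|\MM_h^{-1}\|\le c$ for small $h,\tau$. The entries $m_{ij}$ of $B\II$ are positive, and $\det(B\II)>0$. So, with $\Lambda=\diag(m_{21},m_{12})$, the matrix $\Lambda B\II$ is symmetric positive definite. Let $\mathcal N=\gamma\bA_h\II+B_\tau$. Since $\Lambda\bA_h$ is symmetric and nonnegative, the operator
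\[
\Lambda\mathcal N\II=\gamma\Lambda\bA_h+\Lambda B_\tau\II
\]
is uniformly coercive for small $\tau$. Hence $\|\mathcal N^{-1}\|\le c$. Next,
\[
\mathcal N^{-1}(\gamma\bA_h\II+\MM_h)=I-\mathcal N^{-1}\KK_h=B_\tau^{-1}\MM_h+\gamma\mathcal N^{-1}\bA_h\II B_\tau^{-1}\KK_h .
\]
The last term has norm $O(\gamma)$ by \eqref{eqn:Kh}. So for small $\gamma$ the operator $\RR$ exists and $\|\RR\|\le c$. With \eqref{eqn:F}, this proves both estimates for $s=0$.

The identity $\gamma\RR=(I-\RR\MM_h)\II\bA_h^{-1}$ gives $\gamma\|\RR v\|\le c\|v\|_{-2,h}$. It follows that $w=\MM_h\RR v=v-\gamma\bA_h\II\RR v$ satisfies $\|w\|_{-2,h}\le c\|v\|_{-2,h}$. Since
\[
\RR v=\MM_h^{-1}w=B_\tau^{-1}w+\MM_h^{-1}\KK_hB_\tau^{-1}w,
\]
\eqref{eqn:Kh} yields $\|\RR v\|_{-2,h}\le c\|v\|_{-2,h}$. These two bounds and \eqref{eqn:F} prove the case $s=-2$. The remaining cases follow by interpolation.
\end{proof}

\begin{theorem}\label{thm:qbv}
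Let $(T_1,T_2)$ be regular and $0<\gamma,h,\tau\le\epsilon_0$. Then \eqref{eqn:qbv} has a unique solution. If $\|x\|_q\le1$ with $0\le q\le2$, then
\begin{align*}
\|x_h^\delta-x\|&\le c\big(\gamma^{q/2}+\tau+(h^2+\delta)\gamma^{-1}\big),\\
\|U_n^\delta-u(t_n)\|&\le c\big(\gamma\,\gamma_n^{q/2-1}+(\tau t_n^{\al-1}+h^2+\delta)\gamma_n^{-1}\big),\qquad t_n\in\TT .
\end{align*}
For every $x\in\dot H^0$, we have $\|x_h^\delta-x\|\to0$ as $\gamma$, $\tau$, $\delta/\gamma$ and $h^2/\gamma$ tend to zero.
\end{theorem}
\begin{proof}
Multiplying \eqref{eqn:qbv} by $\bA_h$ gives $x_h^\delta=\RR\bA_hP_hg^\delta$. Since $\bA_hP_hg=P_h\bA_\tau g-\mathbf C_hg$, we have $x_h^\delta-P_hx=\RR(r_1+r_2+r_3)$, where
\[
r_1=\bA_hP_h(g^\delta-g)-\mathbf C_hg,\qquad r_2=P_h\bA_\tau g-\MM_hP_hx,\qquad r_3=-\gamma\bA_h\II P_hx .
\]
Recall that $\|g\|_2\le c$ and $\bA g=\MM x$. Lemmas \ref{lem:fem} and \ref{lem:M} give
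\[
\|r_1\|_{-2,h}\le c(\delta+h^2),\qquad \|r_2\|\le c(h^2+\tau),\qquad \|r_3\|_{q-2,h}\le c\gamma .
\]
The first estimate now follows from Lemma \ref{lem:R} and $\|x-P_hx\|\le ch^q\le c(\gamma^{q/2}+h^2\gamma^{-1})$. The same lemma gives
\[
\|U_n^\delta-\FF_h^nP_hx\|\le c\big(\gamma\,\gamma_n^{q/2-1}+(h^2+\delta)\gamma_n^{-1}+\tau\big).
\]
If $t_n^\al\ge\gamma$, add the first bound in \eqref{eqn:fwd} and use $\tau\le c\tau t_n^{-1}=c\tau t_n^{\al-1}\gamma_n^{-1}$. If $t_n^\al<\gamma$, add the second bound in \eqref{eqn:fwd}, which is at most $c(\gamma^{q/2}+h^2\gamma^{-1})$. In this case $\tau\le\gamma^{q/2}+\tau t_n^{\al-1}\gamma^{-1}$, because either $t_n^{\al-1}\ge\gamma$, or $\tau\le t_n\le t_n^{\al-1}<\gamma$. This proves the second estimate.

Finally, for any $x'\in\dot H^2$, linearity and the cases $q=0$ and $q=2$ give
\[
\|x_h^\delta-x\|\le c(1+h^2\gamma^{-1})\|x-x'\|+c(\gamma+\tau+h^2\gamma^{-1})\|x'\|_2+c\delta\gamma^{-1}.
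\]
Convergence follows because $\dot H^2$ is dense in $\dot H^0$.
\end{proof}

\subsection{A scheme for arbitrary pairs}
By \eqref{eqn:second}, (IP) splits into computing $f=\bA g$ and solving the Fredholm equation $\MM x=f$. Only the first step involves an unbounded operator. We carry it out on each element separately, and let the mesh itself regularize it, in the spirit of \cite{Natterer}. The test functions are bubble functions of the kind used in a posteriori error analysis \cite{Verfurth}.

For a simplex $\sigma\in\mathcal T_h$, let $\phi_\sigma$ be the square of the product of its barycentric coordinates, extended by zero. Then $\phi_\sigma p\in\dot H^2$ for every linear polynomial $p\in P_1(\sigma)$. Define discontinuous piecewise linear functions $f_1^\delta,f_2^\delta$ by the local systems
\begin{equation}\label{eqn:local}
(f_i^\delta,\phi_\sigma p)=\big(g_i^\delta,A(T_i)(\phi_\sigma p)\big)\qquad\text{for all }p\in P_1(\sigma),\ \sigma\in\mathcal T_h .
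\end{equation}
With $f^\delta=(f_1^\delta,f_2^\delta)$ and $\varepsilon=h^2+\tau$, define
\begin{equation}\label{eqn:ls}
\hat x_h=\operatorname*{arg\,min}_{v_h\in X_h\times X_h}\ \|\MM_hv_h-P_hf^\delta\|^2+\varepsilon\|v_h\|^2 .
\end{equation}
One application of $\MM_h$ costs one solution of \eqref{eqn:fully}. The scheme does not need to know whether the pair is regular. The small Tikhonov term only serves to suppress a possible kernel.

\begin{theorem}\label{thm:main}
Let $0<T_1<T_2\le T$ be arbitrary, $0<h\le1$ and $0<\tau\le T_1$. If $x\in\dot H^q$ with $0\le q\le2$, then
\[
\|\hat x_h-x^\dagger\|\le c\big((h^q+\tau)\|x\|_q+\delta h^{-2}\big).
\]
For every $x\in\dot H^0$, we have $\hat x_h\to x^\dagger$ in $L^2$ as $h$, $\tau$ and $\delta/h^2$ tend to zero.
\end{theorem}
\begin{proof}
\emph{Step 1: the data.} We have $f=Bx-\KK x$ and $x^\dagger=B^{-1}(f+\KK x^\dagger)$. By \eqref{eqn:K},
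\begin{equation}\label{eqn:fq}
\|f\|_q+\|x^\dagger\|_q\le c\|x\|_q .
\end{equation}
Let $\Pi$ be the elementwise projection onto $P_1(\sigma)$ for the inner product with weight $\phi_\sigma$. By scaling, $(p,\phi_\sigma p)\ge c\|p\|_{L^2(\sigma)}^2$ on $P_1(\sigma)$, so $\Pi$ is uniformly bounded in $L^2$. The Bramble--Hilbert lemma and interpolation give $\|f-\Pi f\|\le ch^q\|f\|_q$.

With exact data, \eqref{eqn:local} produces $\Pi f_i$, because $A(T_i)$ is symmetric. Hence $p=(f_i^\delta-\Pi f_i)|_\sigma$ satisfies, by the inverse inequality,
\[
c\|p\|^2_{L^2(\sigma)}\le\big(g_i^\delta-g_i,A(T_i)(\phi_\sigma p)\big)\le c'h^{-2}\|g_i^\delta-g_i\|_{L^2(\sigma)}\|p\|_{L^2(\sigma)} .
\]
Summing over $\sigma$, we obtain
\begin{equation}\label{eqn:data}
\|f^\delta-f\|\le c(h^q\|x\|_q+\delta h^{-2}).
\end{equation}

\emph{Step 2: stability.} Let $\mathcal Q=(\tM^*\tM+\varepsilon)^{-1}\tM^*$. We claim that $\|\mathcal Q\|\le c$. Consider the selfadjoint operators
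\[
\mathcal S=\begin{bmatrix}0&\MM\\\MM^*&0\end{bmatrix},\qquad \widetilde{\mathcal S}=\begin{bmatrix}0&\tM\\\tM^*&0\end{bmatrix}.
\]
Since $\mathcal S$ is Fredholm, its spectrum lies in $\{0\}\cup\{|s|\ge s_0\}$ for some $s_0>0$. By Lemma \ref{lem:M}, the spectrum of $\widetilde{\mathcal S}$ lies within distance $c_1\varepsilon$ of this set. If $c_1\varepsilon\le s_0/2$, then on that spectrum
\[
\frac{|s|}{s^2+\varepsilon}\le\max(c_1,2/s_0).
\]
Otherwise the same quotient is at most $\varepsilon^{-1/2}\le(2c_1/s_0)^{1/2}$. As $\mathcal Q$ is a block of $(\widetilde{\mathcal S}^2+\varepsilon)^{-1}\widetilde{\mathcal S}$, the claim follows.

\emph{Step 3: the error.} The range of $\MM^*$ is closed and equals $(\ker\GG)^\perp$. So $x^\dagger=\MM^*v$ for some $v$ with $\|v\|\le c\|x\|$. Using $\MM x^\dagger=f$, we get
\begin{align*}
\mathcal Qf^\delta-x^\dagger&=\mathcal Q(f^\delta-\tM x^\dagger)-\varepsilon(\tM^*\tM+\varepsilon)^{-1}x^\dagger\\
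&=\mathcal Q(f^\delta-f)+\mathcal Q(\MM-\tM)x^\dagger-\varepsilon\mathcal Qv-\varepsilon(\tM^*\tM+\varepsilon)^{-1}(\MM-\tM)^*v .
\end{align*}
By Step 2 and Lemma \ref{lem:M}, this has norm at most $c(\|f^\delta-f\|+\varepsilon\|x\|)$. The operator $\tM$ commutes with $P_h$ and equals $\MM_h$ on $X_h\times X_h$. So the normal equations for \eqref{eqn:ls} give $\hat x_h=P_h\mathcal Qf^\delta$, and
\[
\|\hat x_h-x^\dagger\|\le\|\mathcal Qf^\delta-x^\dagger\|+\|(I-P_h)x^\dagger\| .
\]
The estimate now follows from \eqref{eqn:fq} and \eqref{eqn:data}. The convergence statement follows by density, as in Theorem \ref{thm:qbv}.
\end{proof}

The next result shows that no method has a better rate in $\delta$, and that no method with values in a space of dimension $O(h^{-d})$ has a better rate than $h^q$. The arguments are the usual ones; see \cite{EHN} for the first.

\begin{proposition}\label{prop:lower}
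Let $0<T_1<T_2\le T$ and $0<q\le2$.
\begin{itemize}
\item[(i)] For every map $\Phi:\dot H^0\to\dot H^0$ and every $0<\delta\le1$, there are $x$ and $g^\delta$ with $\|x\|_q\le1$, $\|g^\delta-\GG x\|\le\delta$ and $\|\Phi(g^\delta)-x^\dagger\|\ge c\delta^{q/(q+2)}$.
\item[(ii)] For every subspace $Y\subset\dot H^0$ of dimension $n\ge1$, there is $x$ with $\|x\|_q\le1$ and $\operatorname{dist}(x^\dagger,Y)\ge cn^{-q/d}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $k=\dim\ker\GG$, and recall that $\lambda_j$ is comparable to $j^{2/d}$. Choose $x\perp\ker\GG$ with $\|x\|_q=1$ in the span of $(\varphi_i,0)$, $j\le i\le j+k$. Then $x^\dagger=x$ and $\|x\|\ge\lambda_{j+k}^{-q/2}$. By \eqref{eqn:K}, $\|\GG x\|\le c\lambda_j^{-1-q/2}$. Take the least $j$ for which the last bound is at most $\delta$, so that $\lambda_{j+k}\le c\delta^{-2/(q+2)}$. The datum $g^\delta=0$ is admissible for both $x$ and $-x$, and $\Phi(0)$ is at distance at least $\|x\|$ from one of them. This proves (i).

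For (ii), choose $x$ with $\|x\|_q=1$, orthogonal to $Y$ and to $\ker\GG$, in the span of $(\varphi_i,0)$, $1\le i\le n+k+1$. Then $\operatorname{dist}(x^\dagger,Y)=\|x\|\ge\lambda_{n+k+1}^{-q/2}$.
\end{proof}

\section{Concluding remarks}
For the backward diffusion-wave problem with time-dependent coefficients, uniqueness is the only condition needed for Lipschitz stability and for the error bounds of the quasi-boundary value scheme. The scheme \eqref{eqn:local}--\eqref{eqn:ls} attains the optimal rate at every pair of times, on a coarser mesh.

Some questions remain. If $\kappa$ is smooth but not analytic in time, we do not know whether $\EE(\kappa)$ always has measure zero, that is, whether the countable set of factors in Theorem \ref{thm:exc}(i) can be dropped. The eight time derivatives of $\kappa$ come from our expansion and are probably more than is needed. Our constants depend on the pair $(T_1,T_2)$, and the stability constant necessarily blows up as regular pairs approach an exceptional one. We make no claim that first order in $\tau$ is optimal among time discretizations, and we have not tested the new scheme numerically.

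\appendix
\section{Proof of Lemma \ref{lem:symbol}}
Since $\tau\le t$ on $\TT$, it suffices to treat a function $K$ of order $\nu$ that does not depend on $\tau$. For $t>0$,
\[
k(t):=[K]_0(t)=\frac1{2\pi i}\int_\Gamma e^{zt}K(z)\,dz,
\]
where $\Gamma$ is the boundary of $\{|z|\ge1/t,\ |\arg z|\le\theta\}$, oriented upward. Scaling gives $\|k^{(i)}(t)\|\le ct^{\nu-1-i}$ for $i=0,1,2$. This settles the case $\tau=0$.

For $\tau>0$, comparing Taylor coefficients gives the Post--Widder expression
\[
[K]_\tau(t_n)=\frac{(-1)^{n-1}}{(n-1)!\,\tau^n}K^{(n-1)}(1/\tau).
\]
For $n\le2|\nu|+10$, both this quantity and $k(t_n)$ are $O(\tau^{\nu-1})$, so both claims hold. For larger $n$, the function $(-1)^{n-1}K^{(n-1)}$ has positive order, and is the Laplace transform of the locally integrable function $s^{n-1}k(s)$. Hence $[K]_\tau(t_n)=\mathbb E\,k(Z)$, where $Z$ has the gamma density $s^{n-1}e^{-s/\tau}/((n-1)!\,\tau^n)$. Its moments satisfy
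\[
\mathbb EZ=t_n,\qquad \mathbb E(Z-t_n)^4=(3n^2+6n)\tau^4\le9\tau^2t_n^2,\qquad \mathbb EZ^{2\nu-6}\le ct_n^{2\nu-6}.
\]
By Taylor's formula and the Cauchy--Schwarz inequality,
\[
\|\mathbb E\,k(Z)-k(t_n)\|\le c\,\mathbb E\big[(Z-t_n)^2(t_n^{\nu-3}+Z^{\nu-3})\big]\le c\tau t_n^{\nu-2}.
\]
This is the second claim. The first follows from it and the bound for $k$. \qed

\end{document}
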